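# The first cohomology of Bernoulli shifts by resampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Popa and Sasyk: if a countable group $G$ has an infinite normal subgroup with the relative property (T), then the first cohomology group of every Bernoulli shift of $G$ is the character group of $G$. The proof passes from one random configuration to an independent one by exchanging coordinates at random times. It treats all base spaces at once, and uses only the definition of the relative property (T), ergodicity and Fubini's theorem.

## 1. Introduction

Consider a measure-preserving action $\sigma$ of a countable group $G$ on a probability space $(X,\mu)$. For a function $f$ on $X$, write $\sigma_g(f)(x)=f(g^{-1}x)$. Let $\mathcal U(X)$ be the group of measurable functions $X\to\mathbb T$, modulo null sets. The *$G$-Bernoulli shift* with base a probability space $(X_0,\mu_0)$ is the action on $(X_0,\mu_0)^G$ given by $(gx)_k=x_{g^{-1}k}$.

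A family $(w_g)_{g\in G}$ in $\mathcal U(X)$ is a *1-cocycle* if $w_{gh}=w_g\sigma_g(w_h)$ for all $g,h$. Characters of $G$ are 1-cocycles, and so are the *coboundaries*
$$\partial_g u=u/\sigma_g(u),\qquad u\in\mathcal U(X).$$
The group of 1-cocycles modulo coboundaries is denoted by $H^1(\sigma)$.

Schmidt ([S]) showed that $H^1(\sigma)$ is countable for ergodic actions of groups with property (T). Popa and Sasyk ([PoSa]), adapting ideas from [Po1], computed it for Bernoulli shifts of *weakly rigid* groups. These are the groups having an infinite normal subgroup with the relative property (T).

**Theorem** (Popa–Sasyk). *Let $\sigma$ be a Bernoulli shift, with arbitrary base, of a countable weakly rigid group $G$. Then the natural map $\operatorname{Char}(G)\to H^1(\sigma)$ is an isomorphism.*

**Corollary.** *For $n\ge3$ and $\Gamma$ countable abelian, every Bernoulli shift $\sigma$ of $SL(n,\mathbb Z)\times\Gamma$ has $H^1(\sigma)\cong\hat\Gamma$.*

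The theorem is now a special case of Popa's cocycle superrigidity theorem ([Po3]; see also [V], [F], [PeSi]). The most elementary earlier proof known to us is Furman's ([F]). Like that of [PoSa], it rests on *malleability*: one constructs a path of automorphisms of $X\times X$ that commute with $G$ and carry one factor to the other. This construction needs a non-atomic base, so a second argument descends to bases with atoms. A third argument extends the conclusion from the normal subgroup to $G$. Ioana's deformation ([I]; see also [D]) allows any base, but it takes place in free products of von Neumann algebras.

The proof below saves work at each of these three points.

1. *No automorphisms are constructed.* A cocycle can be pulled back by any factor map, so a path of factor maps is enough. The one-line formula (3.1.1) gives such a path.
2. *There is no atomic case.* That formula never looks inside the base, which need not even be standard.
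3. *There is no extension step.* Normality is used at the moment the relative property (T) is applied. There it simply says that the fixed vectors of the subgroup form a subrepresentation.

We also have no need for the Hilbert–Schmidt operators, crossed products and convexity argument of [PoSa], or for Jolissaint's uniform version of the relative property (T). The stronger results of [PoSa] on weak cocycles come out of the same argument.

Several ideas are borrowed. The strategy of deforming a cocycle, applying rigidity to small steps and multiplying the results is Popa's ([Po1], [PoSa]). The first half of the proof of Lemma 2.3 is Schmidt's argument that coboundaries form an open set ([S]; for pairs, compare [Po2, 1.6.2]). Lemma 2.4 is an abelian case of the untwisting lemma of [Po3] and [F], in the two-space form of [BT, §1], and commutativity reduces its proof to a few lines. Resampling is the usual noise on a product space ([BKS]). Its average is the tensor length deformation of [I], a fact recently used by Zhao ([Z, §3]) in work on Cartan subalgebras. Our contribution is to use the resampling maps themselves as the deformation, together with the shortened proof that results.

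## 2. Preliminaries

All actions preserve a probability measure and are denoted by $\sigma$. Products carry the product measure and the diagonal action. For $f,f'\in\mathcal U(X)$, we write $f\equiv f'$ when $f/f'$ is constant.

**2.1. Definitions.** 1°. A subgroup $H\subset G$ has the *relative property (T)* if there are a finite set $F\subset G$ and $\varepsilon>0$ with the following property. Whenever a unitary representation $\pi$ of $G$ has a unit vector $\xi$ with $\|\pi_g\xi-\xi\|<\varepsilon$ for all $g\in F$, it has a unit vector fixed by $H$.

Equivalently, every representation of $G$ with almost invariant vectors has a nonzero $H$-fixed vector. (If no pair $(F,\varepsilon)$ works, take a direct sum of counterexamples.)

2°. As in [PoSa], a family $(w_g)_{g\in G}$ in $\mathcal U(X)$ is a *weak 1-cocycle* if $w_{gh}\equiv w_g\sigma_g(w_h)$ for all $g,h$. It is a *weak coboundary* on a subgroup $N$ if some $u\in\mathcal U(X)$ satisfies $w_g\equiv\partial_gu$ for all $g\in N$.

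**2.2. Remarks.** 1°. A finite product of $G$-Bernoulli shifts is the $G$-Bernoulli shift over the product of the bases.

2°. Every infinite subgroup $K\subset G$ acts ergodically on every $G$-Bernoulli shift. To recall why, let $f\in L^2$ be $K$-invariant with mean zero. Let $f'\in L^2$ have mean zero and depend only on the coordinates in a finite set $S$. Choose $k\in K$ with $kS\cap S=\emptyset$. Then $f'$ and $\sigma_k(f')$ are independent, so
$$\sqrt2\,\|f'\|_2=\|\sigma_k(f')-f'\|_2\le2\|f-f'\|_2 .$$
Letting $f'\to f$ gives $f=0$.

**2.3. Lemma.** *Let $H\subset G$ and $(F,\varepsilon)$ be as in 2.1.1°, and let $N$ be the normalizer of $H$ in $G$. Let $G$ act on $\Omega$, with $H$ acting ergodically. If a 1-cocycle $c$ for this action satisfies $\|c_g-1\|_2<\varepsilon$ for all $g\in F$, then $c$ is a weak coboundary on $N$.*

*Proof.* The formula $\pi_g\xi=c_g\sigma_g(\xi)$ defines a unitary representation of $G$ on $L^2(\Omega)$, and $\pi_g1=c_g$. Hence $\pi(H)$ fixes a unit vector $v$. The function $|v|$ is $\sigma(H)$-invariant, so $|v|=1$.

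For $g\in N$, the vector $\pi_gv$ is also fixed by $\pi(H)$. For each $h\in H$, then, $\sigma_h$ multiplies both $v$ and $\pi_gv$ by $1/c_h$. Their quotient $(\pi_gv)/v=c_g/\partial_gv$ is therefore $\sigma(H)$-invariant, hence constant. $\square$

**2.4. Lemma.** *Let $X,Z$ be $G$-Bernoulli shifts, $N\subset G$ an infinite subgroup and $v\in\mathcal U(X\times Z)$. Suppose that*
$$\partial_gv(x,z)=a_g(x)\,b_g(z),\qquad g\in N,$$
*where $a_g\in\mathcal U(X)$ and $b_g\in\mathcal U(Z)$. Then there is $u\in\mathcal U(X)$ with $a_g\equiv\partial_gu$ for all $g\in N$.*

*Proof.* On the Bernoulli shift $(X\times Z)^2$, consider
$$q(x,z,x',z')=\frac{v(x,z)\,v(x',z')}{v(x,z')\,v(x',z)} .$$
For $g\in N$, all the factors $a_g$ and $b_g$ cancel in $\partial_gq$. So $q$ is $N$-invariant, and hence constant by 2.2.2°.

By Fubini's theorem we can fix $(x',z')$ such that $q$ takes this constant value for almost every $(x,z)$. This gives $v(x,z)=u(x)u'(z)$ with $u\in\mathcal U(X)$ and $u'\in\mathcal U(Z)$. The hypothesis becomes
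$$a_g(x)/\partial_gu(x)=\partial_gu'(z)/b_g(z).$$
One side depends only on $x$ and the other only on $z$, so both are constant. $\square$

## 3. The main result

The next statement contains Theorems 3.1 and 4.1 of [PoSa]. (The assumption that $H$ is infinite is implicit in the first of these.)

**3.1. Theorem.** *Let $H$ be an infinite subgroup with the relative property (T) of a countable group $G$, and let $N$ be its normalizer. Let $X=(X_0,\mu_0)^G$ be any $G$-Bernoulli shift. Then every weak 1-cocycle $w$ for this action is a weak coboundary on $N$.*

*Proof.* Give $[0,1)$ Lebesgue measure, and consider the Bernoulli shift $\Omega=X\times X\times[0,1)^G$. For $0\le t\le1$, define $p_t:\Omega\to X$ by
$$
p_t(x,y,r)_k=\begin{cases}y_k&\text{if } r_k<t,\\ x_k&\text{if } r_k\ge t.\end{cases}\tag{3.1.1}
$$
The map $p_t$ commutes with $G$. It preserves the measure, because its coordinates are independent with law $\mu_0$. Moreover, $p_0(x,y,r)=x$ and $p_1(x,y,r)=y$.

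For each $f\in L^2(X)$, the path $t\mapsto f\circ p_t$ is uniformly continuous in $L^2(\Omega)$. Indeed, let $f'$ be a bounded function of $m$ coordinates. Then $f'\circ p_s=f'\circ p_t$ unless one of the $m$ corresponding numbers $r_k$ lies between $s$ and $t$. Therefore
$$\|f\circ p_s-f\circ p_t\|_2\le 2\|f-f'\|_2+2\|f'\|_\infty\sqrt{m|s-t|},$$
and such functions $f'$ are dense in $L^2(X)$.

Take $(F,\varepsilon)$ as in 2.1.1°. Since $F$ is finite, we can choose $n$ so large that the functions
$$c^{(j)}_g=\frac{w_g\circ p_{(j-1)/n}}{w_g\circ p_{j/n}},\qquad g\in G,\quad 1\le j\le n,$$
satisfy $\|c^{(j)}_g-1\|_2<\varepsilon$ for all $g\in F$ and all $j$. Each $c^{(j)}$ is a genuine 1-cocycle on $\Omega$, since the constant $w_{gh}/(w_g\sigma_g(w_h))$ cancels between numerator and denominator.

By 2.2.2°, $H$ acts ergodically on $\Omega$. Lemma 2.3 thus gives $v_j\in\mathcal U(\Omega)$ with $c^{(j)}_g\equiv\partial_gv_j$ for all $g\in N$. The product of the $c^{(j)}_g$ telescopes, so $v=v_1\cdots v_n$ satisfies
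$$\partial_gv(x,y,r)=\lambda_g\,\frac{w_g(x)}{w_g(y)},\qquad g\in N,$$
for some scalars $\lambda_g\in\mathbb T$.

Apply Lemma 2.4 with $Z=X\times[0,1)^G$, $a_g=w_g$ and $b_g(y,r)=\lambda_g/w_g(y)$. It gives $u\in\mathcal U(X)$ with $w_g\equiv\partial_gu$ for all $g\in N$. $\square$

## 4. Applications

We now deduce the two statements of the introduction.

**4.1. Theorem.** *Let $\sigma$ be a Bernoulli shift of a countable weakly rigid group $G$. Then every weak 1-cocycle for $\sigma$ is a weak coboundary on $G$, and $\operatorname{Char}(G)\to H^1(\sigma)$ is an isomorphism.*

*Proof.* The first assertion is Theorem 3.1 with $N=G$. In particular, any 1-cocycle has the form $w_g=\chi(g)\,\partial_gu$ with $\chi(g)\in\mathbb T$. As a quotient of two 1-cocycles, $\chi$ is a scalar 1-cocycle, that is, a character. This proves surjectivity.

Suppose that a character satisfies $\chi(g)=\partial_gu$ for all $g$. Then $u(x)/u(x')$ is $G$-invariant on $X\times X$, hence constant by 2.2. So $u$ is constant and $\chi=1$. This proves injectivity. $\square$

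**4.2. Corollary.** *Let $n\ge3$ and let $\Gamma$ be a countable abelian group. Every Bernoulli shift $\sigma$ of $G=SL(n,\mathbb Z)\times\Gamma$ has $H^1(\sigma)\cong\hat\Gamma$.*

*Proof.* The infinite normal subgroup $SL(n,\mathbb Z)$ has property (T) by [K], so $G$ is weakly rigid. This subgroup is generated by the elementary matrices $e_{ij}$, and $e_{ij}=[e_{ik},e_{kj}]$ for distinct $i,j,k$. Every character of $G$ is therefore trivial on it, so $\operatorname{Char}(G)=\hat\Gamma$. Now apply Theorem 4.1. $\square$
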